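\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\LP}{\mathrm{LP}}

\title{Scheduling Forests on Related Machines:\\ Virtual Weights and Constant-Factor Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study precedence-constrained scheduling of $n$ jobs on $m$ machines of different speeds when the precedence graph is a forest. Constant-factor approximations in this machine model have long been known for chains. For trees, the best known ratio was the $\bigO(\log m/\log\log m)$ bound for arbitrary precedence graphs.

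Our main result is a constant-factor approximation for the makespan on arbitrarily oriented forests, with or without preemption. We extend it to the total weighted completion time of jobs or groups of jobs with release dates. For unknown job sizes, we give an $\bigO(\log n)$-competitive algorithm, which is optimal among deterministic algorithms. This algorithm builds on the virtual weights that Lindermayr, Liu, and Megow use for groups of independent jobs. We apply them to groups of paths.
\end{abstract}

\section{Introduction}

We consider precedence-constrained scheduling on machines of different speeds. Whether the makespan can be approximated within a constant factor in this model is one of the ten open problems of Schuurman and Woeginger~\cite{SW99}. For arbitrary precedence graphs, the best known ratio is $\bigO(\log m/\log\log m)$~\cite{Li20}, and there is conditional evidence that no constant is possible~\cite{BN15}. A constant is known for disjoint chains~\cite{CB01,Woe00}. We settle the question for trees and forests. To our knowledge, no ratio better than the general one was known even for out-trees.

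Our non-clairvoyant algorithm builds on the work of Lindermayr, Liu, and Megow~\cite{LLM25} on groups of jobs, where a group is complete once its last member is. They let each group spread its weight over its members and allocate the machines according to the resulting \emph{virtual weights}. Their model has no precedence constraints. However, a precedence graph behaves like a group whose members are its \emph{paths}. Similar path weights appear as LP multipliers in our offline analysis. There, a job collects the weight of all paths through it, and in an out-tree this weight can only drop from a parent to its child. It follows that speeds never need to increase along a path, so the machines can be operated as the stages of a pipeline.

Formally, we are given a set $J$ of $n$ jobs with sizes $p_j>0$, machines with speeds $s_1\ge\dots\ge s_m>0$, and a directed acyclic graph on $J$. Job $j$ takes time $p_j/s_i$ on machine $i$. It is \emph{available} if it is unfinished and all its predecessors are complete, and only available jobs may be processed. The graph is a \emph{forest} if it has no cycle when directions are ignored. It is an \emph{out-forest} if all in-degrees are at most one, and an \emph{in-forest} if all out-degrees are at most one. In a preemptive schedule, a job may be interrupted and resumed on any machine. We address the following problems.
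\begin{itemize}
\item \textbf{Makespan:} Minimize the largest completion time $C_{\max}=\max_j C_j$.
\item \textbf{Group Completion Times:} Given groups $\ms\subseteq 2^J$ with weights $w_S>0$, minimize $\sum_{S}w_SC_S$, where $C_S=\max_{j\in S}C_j$. Jobs may have release dates $r_j$. Singleton groups give the objective $\sum_j w_jC_j$.
\item \textbf{Non-Clairvoyant Scheduling:} Minimize $\sum_S w_SC_S$ with preemption when the graph and the groups are known at time $0$, but $p_j$ is revealed only when $j$ completes.
\end{itemize}

\subsection{Our Results}

Table~\ref{tab} compares our guarantees with the earlier ones.

\begin{table}[tb]
\caption{Previous and new bounds for forests on related machines.}\label{tab}
\centering
\begin{tabular}{lrr}
\toprule
problem & previous bound & new bound\\
\midrule
$Q\,|\,\mathrm{forest}\,|\,C_{\max}$ & $\bigO(\log m/\log\log m)$~\cite{Li20} & $\bigO(1)$\\
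$Q\,|\,\mathrm{forest}\,|\,\sum w_jC_j$ and $\sum w_SC_S$ & $\bigO(\log m/\log\log m)$~\cite{Li20} & $\bigO(1)$\\
\midrule
non-clairvoyant, $\sum w_SC_S$ & $\bigO(\log n)$ for stars only~\cite{GKS21} & $\bigO(\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent\textbf{Offline Scheduling.}
The following is our main theorem.

\begin{restatable}{theorem}{thmMakespan}\label{thm:makespan}
There is a deterministic polynomial-time $\bigO(1)$-approximation algorithm for minimizing the makespan of a forest on related machines, both with and without preemption.
\end{restatable}

The standard LP relaxation alone cannot give this result, because its gap on forests is $\Omega(\log^* m)$ (Proposition~\ref{prop:gap}). We show that the gap becomes constant once $\bigO((\log\log m)^4)$ long paths are removed. These paths are few enough to be scheduled by enumeration. We have not optimized the constants, and both the ratio and the running time are far from practical.

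\begin{restatable}{theorem}{thmGroups}\label{thm:groups}
There is a randomized polynomial-time algorithm that, with probability at least $1-2^{-n}$, computes an $\bigO(1)$-approximation for minimizing $\sum_S w_SC_S$ for a forest with release dates on related machines, both with and without preemption.
\end{restatable}

As in the offline framework of~\cite{LLM25}, we form batches of geometrically growing length and pass them to a makespan subroutine. That framework needs a subroutine whose guarantee holds against a linear lower bound. Ours has no such guarantee, so we add a sampling step that finds the long paths of each batch.

\medskip\noindent\textbf{Non-Clairvoyant Online Scheduling.}
When sizes are unknown, each group spreads its weight evenly over those of its paths that can still be critical. The harmonic bound of~\cite{LLM25} then carries over, with paths in place of jobs.

\begin{restatable}{theorem}{thmOnline}\label{thm:online}
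There is a deterministic non-clairvoyant algorithm for minimizing $\sum_S w_SC_S$ on related machines that is $\bigO(\log N)$-competitive on precedence graphs with $N$ directed paths. On forests, it is $\bigO(\log n)$-competitive and computes its rates in polynomial time.
\end{restatable}

\subsection{Details on Prior Work}

\paragraph{Related Machines with Precedence Constraints.}
List scheduling is a $2$-approximation for the makespan on identical machines~\cite{Gra66}. On related machines, Jaffe~\cite{Jaf80} obtained a ratio of $\bigO(\sqrt m)$. Chudak and Shmoys~\cite{CS99} improved it to $\bigO(\log m)$, also for $\sum w_jC_j$, and Li~\cite{Li20} improved both bounds to $\bigO(\log m/\log\log m)$. These bounds cover groups, since a group can be modeled by a dummy successor. We use the LP and the median rounding of~\cite{CS99}.

\paragraph{Chains and Trees.}
Chekuri and Bender~\cite{CB01} gave a $6$-approximation for chains, and Woeginger~\cite{Woe00} a $2$-approximation. We borrow the repeated removal of longest paths from the former and a bound on the power of preemption from the latter. Kumar et al.~\cite{KMPS09} obtained polylogarithmic ratios for forests on unrelated machines. They use random delays, a technique from routing and job shop scheduling~\cite{LMR94,SSW94}. Our pipeline also uses delays. We fix them by rounding a vertex of an LP, in the manner of~\cite{LST90}.

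\paragraph{Unknown Sizes.}
On identical machines, constant competitive ratios are known for all precedence graphs~\cite{GGKS19,JW24}. On related machines, the deterministic ratio is $\Theta(\log m)$ already for the makespan of independent jobs~\cite{SWW95}. Gupta, Kumar, and Singla~\cite{GKS21} treat bags of tasks, that is, stars. They also spread weights evenly, and they sketch a lower bound of $\Omega(\log m/\log\log m)$ for out-trees with two speeds. The algorithm of~\cite{LLM25} is $\bigO(\log\max_S|S|)$-competitive for groups of independent jobs under arbitrary packing constraints.

\section{A Constant-Factor Approximation for the Makespan}\label{sec:makespan}

We write $s_{\le\ell}:=s_1+\dots+s_\ell$ and call $p(X):=\sum_{j\in X}p_j$ the size of a job set $X$. Paths are directed and may consist of a single job. A subset of jobs carries the induced graph, and it is \emph{closed} if it contains all predecessors of its jobs. Logarithms are to base $2$. We use three standard facts.
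\begin{enumerate}[label=(F\arabic*)]
\item\label{f:list} On machines with total speed $\sigma$ and minimum speed $s$, list scheduling has makespan at most $p(J)/\sigma+\max_P p(P)/s$, where $P$ ranges over all paths~\cite{Gra66,Jaf80}.
\item\label{f:paths} If a schedule completes $\ell\le m$ disjoint paths by time $T$, their total size is at most $Ts_{\le\ell}$. Indeed, they occupy at most $\ell$ machines at any time.
\item\label{f:pmtn} If independent jobs have a preemptive schedule of length $L$ on related machines, they have a non-preemptive schedule of length at most $2L$ on the same machines~\cite{Woe00}.
\end{enumerate}
Reversing time turns a schedule for an out-forest into one for the reversed in-forest. By the next lemma, we may therefore restrict attention to out-forests at the cost of a factor $2$.

\begin{lemma}\label{lem:split}
A forest can be partitioned in linear time into an in-forest $J^-$ and an out-forest $J^+$ such that no edge leads from $J^+$ to $J^-$.
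\end{lemma}
\begin{proof}
Pick a center in each component of the undirected forest. Let $J^-$ consist of those non-center jobs whose first edge on the way to the center is directed towards the center. Let $J^+$ be the rest. An edge directed towards the center has its tail in $J^-$, and an edge directed away from it has its head in $J^+$. Hence no edge leads from $J^+$ to $J^-$. Moreover, all edges inside $J^-$ point towards the center, and all edges inside $J^+$ point away from it.
\end{proof}

For an out-forest, the algorithm has three steps.
\begin{enumerate}[label=(\roman*),nosep]
\item Remove a few longest paths and schedule them by enumeration (Section~\ref{sec:few}).
\item Assign speeds to the other jobs that never increase along a path (Section~\ref{sec:monotone}).
\item Run the resulting speed classes as a pipeline (Section~\ref{sec:pipeline}).
\end{enumerate}

\subsection{Monotone Speeds from Virtual Weights}\label{sec:monotone}

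In the following relaxation $\LP(T)$, the variable $x_{ij}\ge0$ is the fraction of job $j$ processed on machine~$i$.
\begin{alignat}{2}
\sum_i x_{ij}&=1 &\qquad&\text{for all jobs }j, \label{lp:job}\\
\sum_j x_{ij}p_j&\le s_iT &&\text{for all machines }i, \label{lp:load}\\
\sum_{j\in P}\sum_i x_{ij}\frac{p_j}{s_i}&\le T &&\text{for all paths }P. \label{lp:path}
\end{alignat}
A forest has at most $n^2$ paths, so the LP has polynomial size. Every schedule of length $T$, preemptive or not, gives a solution. Feasibility is preserved when jobs are deleted or all edges are reversed.

\begin{lemma}\label{lem:monotone}
If $\LP(T)$ is feasible for an out-forest, then it has a solution with
\begin{equation}\label{lp:mono}
\sum_{i\le\ell}x_{ij}\le\sum_{i\le\ell}x_{ij'}\qquad\text{for all $\ell$ and all jobs $j$ with parent $j'$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $x^*$ solve $\LP(T)$, and let $X$ be the polytope of all $x\ge0$ that satisfy \eqref{lp:job}, \eqref{lp:load}, and~\eqref{lp:mono}. Denote the left-hand side of \eqref{lp:path} by $L_P(x)$. Spread a total weight of $1$ over the root-to-leaf paths in an arbitrary way, giving $\phi_P\ge0$ to path $P$. The virtual weight of job $j$ is $f_j:=\sum_{P\ni j}\phi_P$. Then
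\begin{equation}\label{eq:cost}
\sum_P\phi_PL_P(x)=\sum_{i,j}f_j\,x_{ij}\frac{p_j}{s_i}.
\end{equation}
Every root-to-leaf path through a job also contains its parent. Hence we can order the jobs by non-increasing virtual weight with parents before children. Fill the machines $1,2,\dots$ fractionally with the jobs in this order, placing up to $s_iT$ units of work on machine $i$. All work fits because $x^*$ exists. The resulting $x$ lies in $X$: if any part of a job is on the first $\ell$ machines, then so is all of its parent.

This $x$ minimizes \eqref{eq:cost} subject to \eqref{lp:job} and \eqref{lp:load}. To see this, write
$\frac1{s_i}=\frac1{s_1}+\sum_{\ell<i}\big(\frac1{s_{\ell+1}}-\frac1{s_\ell}\big)$.
Then \eqref{eq:cost} is a constant plus a non-negative combination of the sums $\sum_jf_jp_j\sum_{i>\ell}x_{ij}$. Our $x$ minimizes each of these sums, since it fills the first $\ell$ machines with the work of largest virtual weight. Therefore $\sum_P\phi_PL_P(x)\le\sum_P\phi_PL_P(x^*)\le T$.

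Since $\phi$ was arbitrary, the minimax theorem yields a single $x\in X$ with $L_P(x)\le T$ for all root-to-leaf paths $P$. Every path is contained in one of these.
\end{proof}

We round this solution to an assignment of jobs to \emph{classes} $0,\dots,\lfloor\log m\rfloor$.

\begin{lemma}\label{lem:classes}
If $\LP(T)$ is feasible for an out-forest, we can compute in polynomial time a class $k(j)$ for every job such that, with \emph{durations} $d_j:=p_j/s_{2^{k(j)}}$,
\begin{enumerate}[label=(\alph*),nosep]
\item the class of a job is at least the class of its parent,
\item every path has total duration at most $2T$, and
\item the jobs of class $k$ have total duration at most $2^{k+2}T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Solve $\LP(T)$ together with \eqref{lp:mono}, and let $i(j)$ be the smallest $\ell$ with $\sum_{i\le\ell}x_{ij}\ge\frac12$. At least half of $j$ lies on machines of speed at most $s_{i(j)}$. So \eqref{lp:path} gives $\sum_{j\in P}p_j/s_{i(j)}\le2T$ for every path $P$. By \eqref{lp:load}, the jobs with $i(j)\le\ell$ have total size at most $2Ts_{\le\ell}$.

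By \eqref{lp:mono}, we can order the jobs by non-decreasing $i(j)$ with parents before children. Let $V_j$ be the total size of the jobs before $j$. Define
\[
c_k:=2T\sum_{h=0}^{k}2^{h}s_{2^{h}}\qquad\text{and}\qquad k(j):=\min\{k: V_j<c_k\}.
\]
We have $V_j<2Ts_{\le i(j)}\le c_{\lfloor\log i(j)\rfloor}$. Thus $k(j)$ is well defined and $2^{k(j)}\le i(j)$. This gives $d_j\le p_j/s_{i(j)}$ and hence (b). Property (a) holds because $V_j$ increases along the order. The jobs of class $k$ other than the last one have total size at most $c_k-c_{k-1}$, where $c_{-1}=0$. Their total duration is therefore at most $2^{k+1}T$. The last job has duration at most $2T$ by (b), which proves (c).
\end{proof}

\subsection{Pipelining the Speed Classes}\label{sec:pipeline}

Fix the classes of Lemma~\ref{lem:classes}. We give class $k\ge1$ the $m_k:=2^{k-1}$ machines $2^{k-1},\dots,2^k-1$. Each of them completes a job $j$ of this class within time $d_j$, so we treat them as identical. The total duration of class $k$ is at most $8m_kT$.

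Running the classes one after another would take time $\bigO(T)$ per class. We now show that all classes with sufficiently many machines fit into time $\bigO(T)$ together. Let $g(K):=15+\lceil4\log K\rceil$.

\begin{lemma}\label{lem:pipeline}
For every integer $K\ge1$, we can compute in polynomial time a non-preemptive schedule of length at most $311\,T$ for the jobs with $g(K)\le k(j)<K$.
\end{lemma}
\begin{proof}
We consider only these jobs. They form an out-forest with at most $K$ classes, and each class has an even number $m_k\ge10^4K^4$ of machines.

\emph{Heavy jobs.} Let each class spread a weight of $1$ over its jobs in proportion to their durations. Call a job \emph{heavy} if it and its descendants have total weight more than $\theta:=10^{-4}K^{-3}$. The heavy jobs form a closed set. Pairwise incomparable heavy jobs have disjoint subtrees, so there are at most $K/\theta\le m_k$ of them. We can therefore start every heavy job on a machine of its class as soon as it is available. By Lemma~\ref{lem:classes}(b), this takes time at most $2T$.

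The remaining jobs form out-trees of weight at most $\theta$ each. In each such tree, the jobs of class $k$ have total duration at most $8\theta m_kT$.

\emph{Slots.} Let $\delta:=T/K$. A job is \emph{long} if $d_j>\delta$, and \emph{short} otherwise. Put $d_j':=d_j+2\delta$ for long jobs and $d'_j:=d_j$ for short jobs. Let $a_j$ be the sum of $d'$ over the proper ancestors of $j$ in its tree. Since $d'_j\le3d_j$, we have $a_j+d_j'\le6T$.
\begin{itemize}[nosep]
\item A short job occupies slot $\lfloor a_j/\delta\rfloor$ and puts a \emph{charge} of $d_j$ on it.
\item A long job occupies all slots strictly between $\lfloor a_j/\delta\rfloor$ and $\lfloor(a_j+d_j')/\delta\rfloor$ and puts a charge of $\delta$ on each. The number of these slots lies between $d_j/\delta$ and $d'_j/\delta$.
\end{itemize}
All slots lie in $\{0,\dots,6K-1\}$, and the total charge of job $j$ is at most $3d_j$. The last slot of a parent is at most the first slot of its child. Equality is possible only if both jobs are short.

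\emph{Shifts.} We move all slots of each tree by a common shift in $\{0,\dots,96K-1\}$. If the shifts are uniformly random, the expected charge of class $k$ on any slot is at most
\[
\frac{24m_kT}{96K}=\frac{m_k\delta}{4}.
\]
Consider the LP that chooses a distribution over shifts for each tree, subject to these at most $102K^2$ bounds on expected charges. It is feasible. At a vertex, the number of positive variables exceeds the number of trees by at most $102K^2$. Hence all but at most $102K^2$ trees receive a single shift. We give shift $0$ to the exceptional trees. This adds at most
\[
102K^2\cdot24\,\theta m_kT\le\frac{m_k\delta}{4}
\]
to the charge of class $k$ on any slot. From now on, slots refer to shifted slots. They lie in $\{0,\dots,102K-1\}$, and class $k$ puts a charge of at most $m_k\delta/2$ on each.

\emph{Execution.} We divide time into rounds of length $3\delta$. Class $k$ processes its slot $t$ in round $t+k$.

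At most $m_k/2$ long jobs of class $k$ occupy any slot. By coloring an interval graph, we assign the long jobs to half of the machines of the class so that each job has one machine to itself during all its rounds. These rounds are consecutive and have total length at least $d_j$.

The short jobs of class $k$ in one slot have total duration at most $m_k\delta/2$. A path among them lies in one tree, and its values $a_j$ differ by less than $\delta$. Its duration is thus at most $2\delta$. By~\ref{f:list}, list scheduling on the other $m_k/2$ machines completes these jobs within the round.

It remains to check the precedence constraints. Let $j'$ be the parent of $j$ in one of the trees. Then $k(j')\le k(j)$, and the last slot of $j'$ is at most the first slot of $j$. If one of these inequalities is strict, $j'$ completes in a round before $j$ starts. Otherwise both jobs are short and share their class and slot, so list scheduling respects the edge.

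There are at most $103K$ rounds. The total length is at most $2T+103K\cdot3\delta=311\,T$.
\end{proof}

We apply the lemma twice. Define
\[
K_0:=\lfloor\log m\rfloor+1,\quad K_1:=\min\{K_0,g(K_0)\},\quad K_2:=\min\{K_1,g(K_1)\},\quad \mu:=2^{K_2-1}.
\]
Then $\mu\le m$ and $\mu\le2^{15}K_1^4=\bigO((\log\log m)^4)$. We call a job set \emph{$T$-shallow} if each of its paths has size at most $Ts_{\le\mu}/\mu$. For such sets, the classes below $K_2$ are easy to schedule.

\begin{lemma}\label{lem:shallow}
If a forest is $T$-shallow and $\LP(T)$ is feasible for it, we can compute in polynomial time a non-preemptive schedule of length at most $1280\,T$. For an out-forest, the length is at most $640\,T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, it suffices to treat out-forests. We schedule the classes in $[0,K_2)$, $[K_2,K_1)$, and $[K_1,K_0)$ in this order, which is feasible by Lemma~\ref{lem:classes}(a). By Lemma~\ref{lem:pipeline}, each of the last two ranges takes time at most $311\,T$.

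For $k\ge1$, the machines $2^{k-1}+1,\dots,2^k$ have total speed at least $2^{k-1}s_{2^k}$. So, by Lemma~\ref{lem:classes}(c), the jobs of the first range have total size at most
\[
\sum_{k<K_2}2^{k+2}Ts_{2^k}\le8Ts_{\le\mu}.
\]
We list schedule them on those of the first $\mu$ machines whose speed is at least $s_{\le\mu}/(2\mu)$. These machines have total speed at least $s_{\le\mu}/2$. By~\ref{f:list} and shallowness, this takes time at most $16T+2T$.
\end{proof}

\subsection{Scheduling a Few Paths}\label{sec:few}

We now schedule the paths that keep a forest from being shallow. They may contain many jobs. We therefore enumerate only which path uses which machine at what time, and show that a short description of this kind suffices.

\begin{lemma}\label{lem:few}
Suppose an out-forest is given with a partition into at most $\mu$ paths. Then a $5$-approximation of its makespan, with or without preemption, can be computed in time $2^{\bigO(\mu^3)}$ times a polynomial.
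\end{lemma}
\begin{proof}
We begin with the non-preemptive case. Let $B:=2\mu^2$, let $h$ be the largest size of a path in the partition, and let $\gamma:=h/(Bs_1)$. Since $h/s_1\le\opt\le\mu h/s_1$, we have $B\gamma\le\opt\le\mu B\gamma$.

\emph{Algorithm.} A \emph{reservation} consists of a path of the partition, one of the $\min\{B,m\}$ fastest machines, and an interval with endpoints in $\{0,\gamma,\dots,5\mu B\gamma\}$. A \emph{template} is a set of at most $B$ reservations in which no two reservations with the same machine or the same path overlap in time. There are $2^{\bigO(\mu^3)}$ templates.

For each template, we go through the jobs in topological order. We place each job entirely inside a reservation of its path and after the completion of its parent, so that it completes as early as possible. If a job cannot be placed, we discard the template. Otherwise the result is feasible, because the jobs of one path run one after another and different paths have non-conflicting reservations. We return the best schedule found.

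Suppose some feasible schedule places every job inside a reservation of its path in a given template. By induction along the topological order, our placement for this template completes every job no later than that schedule does. It thus suffices to construct a schedule of length at most $5\,\opt$ that obeys a template.

\emph{Windows.} Take an optimal schedule. Its \emph{breakpoints} are the starting times of the paths and the makespan. They define at most $\mu$ \emph{windows}. If $j'$ is an ancestor of $j$ and lies on a different path, then $j'$ is an ancestor of the first job on the path of $j$. Hence a breakpoint separates the executions of $j'$ and $j$.

A job is \emph{crossing} if a breakpoint lies in the interior of its execution. All other jobs lie inside one window. We replace each window, of length $L$ say, by three phases of lengths $L$, $2L$, and $L$.
\begin{itemize}[nosep]
\item A crossing job keeps its machine. It holds the machine from the start of the third phase of its first window to the end of the first phase of its last window. This is at least as long as the job needs, and crossing jobs on the same machine do not conflict.
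\item The jobs of one path that lie inside the window are consecutive on that path. We merge them into one job. The optimal schedule is a preemptive schedule of length $L$ for these merged jobs. It does not use the machines of jobs that cross both ends of the window, and only those machines are held in the second phase. By~\ref{f:pmtn}, the merged jobs fit non-preemptively into the second phase.
\end{itemize}
Call the crossing jobs and the merged jobs \emph{blocks}. The blocks of each path run in the correct order. Precedence constraints between different paths are respected by entire blocks, because they pass a breakpoint. The new schedule has length at most $4\,\opt$. It has at most $\mu^2$ blocks of each kind, and hence at most $B$ blocks.

\emph{Rounding.} At most $B$ machines are in use, so we may replace them, in order of speed, by the fastest machines. We round the length of each block up to a multiple of $\gamma$. Then we start each block as early as the precedence constraints between blocks and the order on its machine allow. This adds at most $B\gamma$ to the length, which is then at most $5\,\opt\le5\mu B\gamma$. The blocks now form a template, as required.

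\emph{Preemption.} In the preemptive case, a job uses all time reserved for its path after its parent completes, until it is finished. The same induction applies. In the construction, all work done on one path in one window forms a single block, and there are no crossing jobs. The rest is unchanged.
\end{proof}

\thmMakespan*
\begin{proof}
Consider an out-forest. We remove a path of maximum size, and repeat this until $\mu$ paths are removed or no job is left. Each removed path starts at a root of the current forest, so the union $A$ of these paths is closed. We first schedule $A$ by Lemma~\ref{lem:few}, within time $5\,\opt$. This step is polynomial because $2^{\bigO(\mu^3)}=2^{\bigO((\log\log m)^{12})}=\bigO(m)$.

If jobs remain, then no path in $J\setminus A$ is larger than any of the $\mu$ removed paths. By~\ref{f:paths}, the set $J\setminus A$ is $\opt$-shallow. We compute the least $T$ such that $J\setminus A$ is $T$-shallow and $\LP(T)$ is feasible for it. Then $T\le\opt$, and Lemma~\ref{lem:shallow} schedules $J\setminus A$ within a further $640\,\opt$.

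The ratio is thus at most $645$ for out-forests and in-forests. By Lemma~\ref{lem:split}, it is at most $1290$ for all forests.
\end{proof}

\paragraph{A lower bound for the LP.}
Some step beyond the LP is necessary, even for out-forests.

\begin{proposition}\label{prop:gap}
For every integer $D\ge2$, there is an out-forest instance with $\log^*m=\bigO(D)$ for which $\LP(1)$ is feasible and every schedule has length at least $D/3$.
\end{proposition}
\begin{proof}
Start with a dummy root of depth $0$, which counts as complete at time $0$. Expand the vertices of depth less than $D$ in breadth-first order. For the $k$th expanded vertex $v$, create $D^{2k}$ machines of speed $D^{-k}$, and give $v$ exactly $D^{2k+1}$ children of size $D^{-k-1}$. Spreading these children evenly over these machines solves $\LP(1)$.

The children of $v$ have total size $D^k$. The machines created for $v$ have total speed $D^k$, and all earlier machines together have total speed at most $D^k$. Later machines process the children at a total rate of at most $D^{2k+1}\cdot D^{-k-1}=D^k$. Hence some child completes at least $1/3$ time units after $v$. Following such children gives the bound $D/3$.

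If $K$ vertices have depth at most $d$, then at most $D^{4K}$ vertices have depth at most $d+1$. Since $m\le n$, we get $\log^*m=\bigO(D)$.
\end{proof}

\section{A Constant-Factor Approximation for Group Completion Times}\label{sec:groups}

Adding all ancestors to a group does not change its completion time. From now on we therefore assume that all groups are closed. Fix an optimal schedule, and let $W^*(T)$ be the total weight of the groups that it has not completed by time $T$. Then $\opt=\int_0^\infty W^*(T)\,\mathrm dT$.

For a deadline $T$, we look for a batch of length $\bigO(T)$ that leaves out weight $\bigO(W^*(T))$. An LP selects groups whose jobs fit fractionally. To make these groups shallow, we first run a few randomly sampled groups. Sampling in place of guessing is familiar from clustering~\cite{KSS10}.

\begin{lemma}\label{lem:batch}
Let $c:=3850$. Given $T>0$ and $\eta\in(0,1)$, we can compute a closed set $U$ of jobs released by time $T$ and a schedule of length at most $cT$ for $U$ that ignores release dates. With probability at least $1-\eta$, the groups not contained in $U$ have total weight at most $4W^*(T)$. The running time is polynomial in the input size and $\log(1/\eta)$.
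\end{lemma}
\begin{proof}
Call a group \emph{good} if the optimal schedule completes it by time $T$.

\emph{Selection.} We minimize $\sum_Sw_S(1-z_S)$ over $x\ge0$ and $z\in[0,1]^{\ms}$, subject to \eqref{lp:load}, \eqref{lp:path}, and
\[
z_S\le\sum_ix_{ij}\qquad\text{for all }S\in\ms\text{ and }j\in S.
\]
We also set $z_S=0$ if some job of $S$ is released after $T$. Restricting the optimal schedule to the good groups shows that the minimum is at most $W^*(T)$. We \emph{accept} the groups with $z_S\ge\frac12$. The other groups have total weight at most $2W^*(T)$. Rescaling $x$ shows that $\LP(2T)$ is feasible for the union of the accepted groups.

\emph{Sampling.} For a job set $A$, call a group $S$ \emph{deep over $A$} if $S\setminus A$ is not $T$-shallow. A \emph{trial} starts with $A=\emptyset$ and makes $\mu$ steps, stopping early if no group is deep. In each step, it samples a group that is deep over $A$, with probability proportional to its weight, and adds its jobs to $A$. All sets $A$ that occur in the trial are \emph{candidates}. A candidate is \emph{successful} if it is a union of good groups and the groups deep over it have total weight at most $2W^*(T)$.

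If the current candidate is a union of good groups but is not successful, the next sample is good with probability at least $\frac12$. On the other hand, a trial cannot have $\mu$ good samples. Each sample contributes a path of size more than $Ts_{\le\mu}/\mu$ that is disjoint from all earlier samples, so $\mu$ good samples would contradict~\ref{f:paths}. Hence a trial contains a successful candidate with probability at least $2^{-\mu}$. We run $\lceil2^\mu\ln(1/\eta)\rceil$ independent trials, where $2^\mu=\bigO(m)$. One of them contains a successful candidate with probability at least $1-\eta$.

\emph{The batch.} We keep a candidate if its jobs are released by time $T$ and the algorithm of Theorem~\ref{thm:makespan} schedules it within time $1290\,T$. The empty set and all successful candidates are kept. Among the kept candidates, let $A$ minimize the weight of the deep groups. Let $U$ be the union of $A$ and all accepted groups that are not deep over $A$. If a successful candidate was found, the groups not contained in $U$ have weight at most $4W^*(T)$.

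A path in $U\setminus A$ ends in some group $S$ that is not deep over $A$. Since $S$ is closed, the whole path lies in $S\setminus A$. Thus $U\setminus A$ is $T$-shallow, and $\LP(2T)$ is feasible for it. We schedule $A$ first and then $U\setminus A$ by Lemma~\ref{lem:shallow}. The total length is at most $1290\,T+2560\,T=cT$.
\end{proof}

We combine the batches by geometric doubling~\cite{HSSW97,LLM25}.

\thmGroups*
\begin{proof}
Let $T_0:=\min_jp_j/(2s_1)$ and $T_i:=2^iT_0$. No group can be complete at time $T_0$. Let $I$ be the least index with $T_I\ge\max_jr_j+p(J)/s_1$. It is polynomial in the input size.

For $1\le i<I$, we compute $U_i$ by Lemma~\ref{lem:batch} with $T=T_i$ and $\eta=2^{-n}/I$. We put $U_0:=\emptyset$ and $U_I:=J$, and schedule $U_I$ on the fastest machine. For $i\ge1$, we run the schedule of $U_i$ in the interval $[cT_i,cT_{i+1}]$, omitting jobs that are already complete. The result respects all release dates and precedence constraints.

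With probability at least $1-2^{-n}$, for every $0\le i<I$ the groups not contained in $U_i$ have weight at most $4W^*(T_i)$. A group that is first contained in $U_{i+1}$ completes by time $cT_{i+2}=4cT_i$. Since $W^*$ is non-increasing, the objective value is at most
\[
\sum_{i\ge0}16c\,T_iW^*(T_i)\le32c\sum_{i\ge0}\int_{T_i/2}^{T_i}W^*(T)\,\mathrm dT\le32c\cdot\opt.\qedhere
\]
\end{proof}

\section{An Optimal Non-Clairvoyant Algorithm}\label{sec:online}

In this section the precedence graph is arbitrary, and $N\ge n$ is its number of paths. Groups are still closed. A preemptive schedule needs only the $n$ fastest machines, so we assume $m\le n$. As usual in non-clairvoyant scheduling, jobs may share machines: at any time, the fractions assigned to each machine and to each job sum to at most $1$. Let $H_k:=\sum_{i\le k}1/i$.

A path is \emph{alive} at time $t$ if it has contained an available job at every time up to and including $t$. An alive path contains exactly one available job, and the set of alive paths only shrinks. Every unfinished group contains an alive path. To find one, start at an available job of the group and repeatedly move to the predecessor that completed last.

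Let $N_S(t)$ be the number of alive paths contained in $S$, and let $W(t)$ be the total weight of the unfinished groups. The algorithm acts as follows while $W(t)>0$.
\begin{enumerate}[label=(\roman*),nosep]
\item Each unfinished group $S$ gives weight $w_S/N_S(t)$ to each of its alive paths, and each path passes its weight to its available job.
\item The \emph{share} $u_j(t)$ of job $j$ is the virtual weight it receives, divided by $W(t)$. The shares sum to~$1$.
\item A job with $u_j(t)>0$ gets a fraction $u_j(t)$ of each of the $\min\{m,\lfloor1/u_j(t)\rfloor\}$ fastest machines.
\end{enumerate}
Jobs that belong to no group are run at the end. On related machines, the explicit rule (iii) can take the place of the Proportional Fairness program of~\cite{LLM25}. Let $y_j(t)$ be the resulting rate of job $j$.

\begin{lemma}\label{lem:rate}
For every job $j$, machine $i$, and number $f\ge0$, we have
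\[
y_j(t)\cdot\frac{f+1/i}{s_i}\ge\frac12\min\{u_j(t),f\}.
\]
\end{lemma}
\begin{proof}
We may assume that $u:=u_j(t)>0$. If $i\le\lfloor1/u\rfloor$, then $y_j(t)\ge u\,i\,s_i$, and the left-hand side is at least $u$. Otherwise $y_j(t)\ge u\lfloor1/u\rfloor s_i\ge s_i/2$, and the left-hand side is at least $f/2$.
\end{proof}

Next we bound the time needed to halve the unfinished weight. We replace the changing virtual weights by fixed path weights that dominate them, at the cost of a harmonic factor.

\begin{lemma}\label{lem:phase}
Let $W>0$, let $\tau$ be the first time with $W^*(\tau)\le W/4$, and let $I$ be the interval of times with $W/2<W(t)\le W$. Then $|I|\le12H_N\tau$.
\end{lemma}
\begin{proof}
Call a group \emph{good} if it is unfinished at the start of $I$ and the optimal schedule completes it by time $\tau$. The good groups have total weight at most $W$. Let $u'_j(t)\le u_j(t)$ be the part of the share of $j$ that comes from good groups. For $t\in I$, the unfinished groups that are not good have weight at most $W/4\le W(t)/2$. Hence $\sum_ju'_j(t)\ge\frac12$.

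For each good group $S$, rank its paths by the time at which they cease to be alive, latest first. Give the $r$th path the weight $2w_S/(Wr)$. Let $\phi_P$ be the total weight that $P$ receives from all good groups, and let $f_j:=\sum_{P\ni j}\phi_P$. Then $\sum_P\phi_P\le2H_N$. If the $r$th path of $S$ is alive at time $t\in I$, then $N_S(t)\ge r$. The share that it carries for $S$ is then at most $2w_S/(Wr)$. Therefore $f_j\ge u'_j(t)$ for all $t\in I$.

Let $J'$ be the union of the good groups, and let $q_j:=\min_i(f_j+1/i)/s_i$. By Lemma~\ref{lem:rate},
\[
\sum_{j\in J'}p_jq_j\ge\int_I\sum_{j\in J'}y_j(t)\,q_j\,\mathrm dt\ge\frac12\int_I\sum_{j\in J'}u'_j(t)\,\mathrm dt\ge\frac{|I|}4.
\]
Now let $t_{ij}$ be the time that job $j\in J'$ spends on machine $i$ in the optimal schedule. These times sum to at most $\tau$ on every machine and on every path in $J'$. Since $p_j=\sum_is_it_{ij}$, we obtain
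\[
\sum_{j\in J'}p_jq_j\le\sum_{j\in J'}\sum_it_{ij}\Big(f_j+\frac1i\Big)\le\tau\Big(\sum_P\phi_P+H_m\Big)\le3H_N\tau.\qedhere
\]
\end{proof}

\thmOnline*
\begin{proof}
Apply Lemma~\ref{lem:phase} to $W_r:=2^{-r}W(0)$ for $r\ge0$, and denote the corresponding times and intervals by $\tau_r$ and $I_r$. For every $v\le W_r/4$, we have $W^*(T)>v$ for all $T<\tau_r$. Integrating over the disjoint ranges $v\in(W_r/8,W_r/4]$ gives $\opt\ge\sum_rW_r\tau_r/8$. The objective value of the algorithm is therefore
\[
\int_0^\infty W(t)\,\mathrm dt\le\sum_rW_r|I_r|\le12H_N\sum_rW_r\tau_r\le96H_N\cdot\opt.
\]
The rates change only when a job completes. A forest has $N\le n^2$ paths, so its alive paths can be maintained explicitly.
\end{proof}

\paragraph{Tightness.}
Shmoys, Wein, and Williamson~\cite{SWW95} proved that every deterministic non-clairvoyant algorithm for the preemptive makespan of $n$ independent jobs on related machines has competitive ratio $\Omega(\log n)$. This is the case of a forest without edges and with a single group. Hence our bound for forests is optimal up to a constant factor.

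\section{Conclusion}

Spreading weights over paths shows that an out-forest can be assigned monotone speeds without any loss in the LP. Together with pipelining and an enumeration for a few long paths, this gives constant-factor approximations for all forests on related machines. Spreading the weights evenly gives an optimal deterministic non-clairvoyant algorithm.

Our offline results do not improve the ratio for arbitrary precedence graphs. Series-parallel orders are a natural next case, since their virtual weights are no longer monotone along paths. For forests, it remains open whether a small ratio, such as the factor $2$ known for chains, can be achieved, and whether Theorem~\ref{thm:groups} can be derandomized.

\end{document}
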